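# Quot schemes via marked bases: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Bbbk$ be an infinite field of any characteristic. Albert, Bertone, Roggero and Seiler showed that the Quot functor of $\mathcal O^m_{\mathbb P^n}$ and its subfunctors with bounded regularity are covered, up to changes of coordinates, by marked schemes over quasi-stable modules. They deduced that these functors are represented by subschemes of a Grassmannian. We give a short proof. The open subfunctors are defined by a condition in large degrees, and one lemma on hyperplane sections carries this condition down to the regularity. Gotzmann's regularity bound is proved along the way. We also obtain global equations, and show by an example that the ideal originally proposed needs a saturation.

## Introduction

A marked basis describes a submodule of a free module by prescribing which terms form a basis of the quotient. Marked bases were used in [BLMR, BBR] to construct Hilbert schemes in characteristic zero. In [ABRS] the method was extended to Grothendieck's Quot functor [Gr] in any characteristic. The main theorem there gives an explicit affine open cover of this functor and of its loci with bounded regularity, and hence their representability.

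The proof in [ABRS] takes the embedding in a Grassmannian from [De], which extends Gotzmann's construction [Go] to modules. It then uses Macaulay's growth bound for modules, semicontinuity, Pommaret bases in generic coordinates [Se], a comparison of Betti numbers following [BBR], and a comparison of truncations following [LR]. The classical construction [Ni] uses cohomology and base change and a flattening stratification, and does not give the cover.

Here we start without a Grassmannian. We require the prescribed terms to be a basis of the quotient only *in all large degrees*, which is easily seen to be an open condition. Lemma 3.1, valid over any Noetherian $\Bbbk$-algebra, then gives the regularity bound, the independence of the truncation degree, and the compatibility with base change. None of the tools listed above is needed. Besides generalities on initial modules, Grassmannians and properness, we quote only the two textbook facts in Section 1.

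Several steps have predecessors. Section 2 condenses the known criterion for marked bases ([LR, Section 1], [ABRS, Section 3]). For ideals over a field, statements close to Lemma 3.1 appear in [BCF, Lemma 9.4] and [BCOS, Section 4]. For ideals, independence of the truncation degree is in [LR, Theorem 3.4] and [BCR, Corollary 6.11]. Our use of the reverse lexicographic order is that of [BS], Section 4 adapts ideas of [Du] and [MS], and the determinantal equations are of the kind found in [IK]. What appears to be new is the use of Lemma 3.1 in families to replace both the cohomological and the Macaulay–Gotzmann parts of the construction.

Section 5 contains the main result, Theorem 5.2. It comprises Theorems 9.5 and 10.1 and Corollaries 9.6 and 10.2 of [ABRS], whose arXiv version we follow for statements and numbering. The remaining statement on global equations, [ABRS, Theorem 10.3], is false as written. We prove a corrected version in Section 6 and give a counterexample in Section 7.

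## 1. Notations and standard facts

As in the part of [ABRS] on Quot schemes, $\Bbbk$ is an infinite field. The letters $A,B$ denote Noetherian $\Bbbk$-algebras, and $K$ denotes a field containing $\Bbbk$. Let $S=\Bbbk[x_0,\dots,x_n]$ with $n\ge1$, and let $F_A=(A\otimes S)^m$ with basis $e_1,\dots,e_m$ in degree $0$. Submodules are graded, and $\mathrm{PGL}=\mathrm{PGL}_{n+1}(\Bbbk)$ acts on them. We write $\langle\,\cdot\,\rangle$ for the submodule generated by a set and $\langle\,\cdot\,\rangle^A$ for its $A$-span.

The saturation $M^{\rm sat}=M:(x_0,\dots,x_n)^\infty$ agrees with $M$ in large degrees and commutes with localization of $A$.

Fix the Hilbert polynomial $p(z)$ of some quotient of $F_\Bbbk$, and put $q(z)=m\binom{n+z}{n}-p(z)$. The *Gotzmann number* $r$ is the length of the expression
$$p(z)=\sum_{j=1}^r\binom{z-(j-1)+a_j}{a_j},\qquad a_1\ge\dots\ge a_r\ge0. \tag{1.1}$$
This expression is unique, since each $a_j$ is the degree of what remains after subtracting the earlier summands. Its existence will come out of our proof.

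**Fact A** [EGA, 7.9.14]. *Under Serre's correspondence between coherent quotients of $\mathcal O^m_{\mathbb P^n_A}$ and saturated submodules $M\subseteq F_A$, a quotient is $A$-flat with Hilbert polynomial $p$ if and only if $(F_A/M)_t$ is locally free of rank $p(t)$ for $t\gg0$.*

We denote the set of these $M$ by $\mathcal Quot(A)$. The pull-back along $A\to B$ is $M_B=(BM)^{\rm sat}$, where $BM$ is the image of $B\otimes_AM$ in $F_B$. For $\ell\ge1$, the subfunctor $\mathcal Quot^{[\ell]}$ consists of those $M$ with $\operatorname{reg}M_K\le\ell$ for every residue field $K$ of $A$, as in [BBR, Section 2]. These functors are Zariski sheaves, so it suffices to study them on algebras.

**Fact B** [Ei, Proposition 20.20]. *Let $Q$ be a finitely generated graded $K[x_0,\dots,x_n]$-module, and let $x$ be a linear form such that $0:_Qx$ has finite length. Then $\operatorname{reg}Q=\max\{\operatorname{reg}(0:_Qx),\operatorname{reg}(Q/xQ)\}$.*

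Given $M\subseteq F_A$, put
$$Q^i=F_A/\big(M+(x_0,\dots,x_{i-1})F_A\big),\qquad 0\le i\le n+1.$$
We say that $M$ *satisfies* $(I_s)$ if $x_i\colon Q^i_t\to Q^i_{t+1}$ is injective for all $0\le i\le n$ and $t\ge s$.

**Lemma 1.1.** *Suppose that $M$ satisfies $(I_s)$ for some $s$.*

*(i) If $M$ is saturated, then $x_0$ is a non-zerodivisor on $F_A/M$.*

*(ii) If $A$ is a field and $\ell\ge1$, then $\operatorname{reg}M\le\ell$ if and only if $M$ satisfies $(I_\ell)$.*

*Proof.* (i) The kernel of $x_0$ is a submodule vanishing in large degrees, so it lies in $M^{\rm sat}/M=0$.

(ii) The inequality is equivalent to $\operatorname{reg}Q^0\le\ell-1$. Apply Fact B to $Q^0,\dots,Q^n$. The regularity of a module of finite length is its top degree, and $Q^{n+1}$ is concentrated in degree $0$. ∎

## 2. Quasi-stable modules and marked bases

For a term $\tau=x^\alpha e_k$ with $\alpha\neq0$, the *class* $\operatorname{cls}\tau$ is the least $i$ with $\alpha_i>0$, and the *parent* is $\tau/x_{\operatorname{cls}\tau}$. The term $e_k$ has class $n$ and no parent. Thus the children of $\tau$ are the terms $x_i\tau$ with $i\le\operatorname{cls}\tau$.

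We count a term among its own ancestors and descendants. If $\mathbb T_a$ is the set of monomials in $x_0,\dots,x_a$, the descendants of $\tau$ form its *Pommaret cone* $\mathbb T_{\operatorname{cls}\tau}\,\tau$.

Let $U$ be a monomial submodule. We write $\mathcal N(U)$ for the set of terms outside $U$, and $\mathcal P(U)$ for the set of terms of $U$ with no parent in $U$. Every term of $U$ lies in the cone of exactly one element of $\mathcal P(U)$. The module $U$ is *quasi-stable* if this *Pommaret basis* $\mathcal P(U)$ is finite. In that case, let $d(U)$ be the least positive integer bounding the degrees in $\mathcal P(U)$. Then
$$\eta\in\mathcal N(U),\quad \deg\eta\ge d(U),\quad i\le\operatorname{cls}\eta\quad\Longrightarrow\quad x_i\eta\in\mathcal N(U). \tag{2.1}$$

For $s\ge d(U)$, the Pommaret basis of $U_{\ge s}$ consists of the terms of $U_s$. Also, $\mathcal N(U)_{\ge s}$ is the disjoint union of the cones of the terms in $\mathcal N(U)_s$. Hence $|\mathcal N(U)_t|$ agrees with the Hilbert polynomial of $F_\Bbbk/U$ for all $t\ge d(U)$.

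A *marked set over $U$* is a family $G=(f_b)_{b\in\mathcal P(U)}$ with $f_b-b\in\langle\mathcal N(U)_{\deg b}\rangle^A$. It is a *marked basis* if $F_A=\langle G\rangle\oplus\langle\mathcal N(U)\rangle^A$. In that case $\langle G\rangle$ determines $G$. For $\tau=ub$ in the cone of $b\in\mathcal P(U)$, put $f_\tau=uf_b$. Let $W$ be the $A$-span of all the $f_\tau$.

**Proposition 2.1.** *Let $G$ be a marked set over a quasi-stable module $U$.*

*(i) The $f_\tau$ together with $\mathcal N(U)$ form an $A$-basis of $F_A$.*

*(ii) Let $\rho\colon F_A\to\langle\mathcal N(U)\rangle^A$ be the projection along $W$. Then $G$ is a marked basis if and only if $\rho(x_if_b)=0$ for all $b\in\mathcal P(U)$ and $i>\operatorname{cls}b$.*

*Proof.* (i) The difference $f_{ub}-ub$ is a combination of terms $u\eta$ with $\eta\in\mathcal N(U)$. Suppose that $u\eta=vb'$ lies in the cone of $b'\in\mathcal P(U)$, and let $c=\operatorname{cls}b'$. We claim that $v<u$ in the lexicographic order with $x_n>\dots>x_0$. Otherwise $u\in\mathbb T_c$, and the exponent of $x_c$ in $u$ is at most that in $v$. Then $b'$ divides $\eta$, which is impossible. So in each degree the proposed basis is unitriangular with respect to the basis of terms.

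(ii) We have $G\subseteq W\subseteq\langle G\rangle$. By (i), $G$ is therefore a marked basis exactly when $W$ is a submodule, and the condition is necessary.

Conversely, we prove $x_if_\tau\in W$ by induction on $i$ and, for fixed $i$, on $\deg\tau$. Let $j=\operatorname{cls}\tau$. If $i\le j$, then $x_if_\tau=f_{x_i\tau}$. If $i>j$ and $\tau\in\mathcal P(U)$, the hypothesis applies. Otherwise $x_if_\tau=x_j(x_if_{\tau/x_j})\in x_jW\subseteq W$. ∎

Take the marked set whose coefficients are indeterminates $C$, and let $\mathcal R\subset\Bbbk[C]$ be the set of coefficients of the $\rho(x_if_b)$. Since $\rho$ commutes with base change, the functor of marked bases over $U$ is represented by the *marked scheme*
$$\mathbf{Mf}(U)=\operatorname{Spec}\Bbbk[C]/(\mathcal R).$$
This argument allows arbitrary degrees for the $e_k$, so it also proves [ABRS, Theorem 4.1].

We say that $M\subseteq F_A$ is *$U$-marked in degree $t$* if $\mathcal N(U)_t$ is an $A$-basis of $(F_A/M)_t$. If $M\subseteq M'$ are both $U$-marked in degree $t$, then $M_t=M'_t$.

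**Corollary 2.2.** *Let $U$ be quasi-stable and $s\ge d(U)$.*

*(i) If $\mathcal N(U)_t$ spans $(F_A/M)_t$ for $t=s$, then it does so for all $t\ge s$. If $M$ is $U$-marked in all degrees $\ge s$, then $M_{\ge s}$ is generated by a marked basis over $U_{\ge s}$.*

*(ii) A marked set over $U_{\ge s}$ is a marked basis if and only if the matrix whose rows are all the $x_if_b$ has vanishing minors of order $\operatorname{rk}U_{s+1}+1$.*

*Proof.* (i) The module $M_s$ contains a marked set over $U_{\ge s}$. Then $W\subseteq M$, and both claims follow from Proposition 2.1(i).

(ii) Use the basis of Proposition 2.1(i), and list the rows with $i\le\operatorname{cls}b$ first. The matrix becomes $\begin{pmatrix}\mathrm{Id}&0\\ *&R\end{pmatrix}$, where $\mathrm{Id}$ has order $\operatorname{rk}U_{s+1}$ and the rows of $R$ are the $\rho(x_if_b)$ with $i>\operatorname{cls}b$. The minors in question generate the same ideal as the entries of $R$. ∎

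## 3. Hyperplane sections and change of degree

**Lemma 3.1.** *Let $U$ be quasi-stable, let $s\ge d(U)$, and let $M\subseteq F_A$ be $U$-marked in all degrees $\ge s$. Then $M$ satisfies $(I_s)$. Moreover, for $0\le i\le n$ and $t\ge s$, the set*
$$\mathcal N^i_t=\{\eta\in\mathcal N(U)_t:\operatorname{cls}\eta\ge i\}$$
*is an $A$-basis of $Q^i_t$.*

*Proof.* Put $\mathcal N^{n+1}_t=\emptyset$. By (2.1), for $t\ge s$ multiplication by $x_i$ is a bijection
$$\mathcal N^i_t\longrightarrow\mathcal N^i_{t+1}\setminus\mathcal N^{i+1}_{t+1},$$
whose inverse takes a term to its parent.

Suppose that $\mathcal N^i_t$ is a basis of $Q^i_t$ for all $t\ge s$, as it is for $i=0$. Then $x_i$ maps a basis of $Q^i_t$ bijectively onto part of a basis of $Q^i_{t+1}$. So this map is injective, and the remaining part $\mathcal N^{i+1}_{t+1}$ is a basis of its cokernel $Q^{i+1}_{t+1}$.

For $i<n$, it remains to treat $Q^{i+1}_s$. The set $\mathcal N^{i+1}_s$ spans it, because the other terms of $\mathcal N^i_s$ are multiples of $x_i$. This set is linearly independent, because $x_{i+1}$ maps it injectively into the basis $\mathcal N^{i+1}_{s+1}$. ∎

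**Corollary 3.2.** *Let $U$ be quasi-stable and $\ell\ge1$. Then $\operatorname{reg}U\le\ell$ if and only if $d(U)\le\ell$. If $U$ is saturated, then $x_0\mathcal N(U)\subseteq\mathcal N(U)$.*

*Proof.* Apply Lemmas 3.1 and 1.1 to $M=U$. For a monomial module, $(I_\ell)$ says that no term of $\mathcal N(U)_{\ge\ell}$ has a child in $U$, that is, $d(U)\le\ell$. ∎

**Corollary 3.3.** *Let $U$ be saturated and quasi-stable. If a saturated module $M\subseteq F_A$ is $U$-marked in all large degrees, then it is $U$-marked in all degrees $\ge d(U)$.*

*Proof.* Suppose that $M$ is $U$-marked in all degrees $\ge s$, where $s>d(U)$. By Lemmas 3.1 and 1.1(i), the sequence
$$0\longrightarrow Q^0_{s-1}\xrightarrow{\ x_0\ }Q^0_s\longrightarrow Q^1_s\longrightarrow0$$
is exact. By Corollary 3.2, the basis $\mathcal N(U)_s$ of the middle term is the disjoint union of $x_0\mathcal N(U)_{s-1}$ and $\mathcal N^1_s$. The map to $Q^1_s$ kills the first part and, by Lemma 3.1, takes the second to a basis. So the first part is a basis of the kernel, and $\mathcal N(U)_{s-1}$ is a basis of $Q^0_{s-1}$. We conclude by descending induction on $s$. ∎

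## 4. The Gotzmann bound for quasi-stable modules

This section is needed only to pass from $\mathcal Quot^{[\ell]}$ to the whole Quot functor.

**Proposition 4.1.** *Let $U$ be saturated and quasi-stable, and let $F_\Bbbk/U$ have Hilbert polynomial $p$. Then $p$ has an expression (1.1), and every term of $\mathcal P(U)$ has degree at most $r$.*

*Proof.* Let $\Theta$ be the set of terms of $\mathcal N(U)$ that have degree $0$ or have a descendant in $U$. It is finite and closed under taking parents. It contains the proper ancestors of each $b\in\mathcal P(U)$, so $\deg b\le|\Theta|$. We show that $|\Theta|\le r$.

For $\eta\in\Theta$, let $a(\eta)$ be the largest $a\le\operatorname{cls}\eta$ with $\mathbb T_a\eta\subseteq\mathcal N(U)$. By Corollary 3.2, $a=0$ has this property. A child $x_i\eta$ has no descendant in $U$ exactly when $i\le a(\eta)$. Sorting the terms of $\mathcal N(U)$ by their nearest ancestor in $\Theta$ therefore gives
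$$\mathcal N(U)=\bigsqcup_{\eta\in\Theta}\mathbb T_{a(\eta)}\,\eta .$$

List $\Theta$ by decreasing $a(\eta)$, breaking ties by increasing degree. Passing to the parent does not decrease $a(\eta)$, so each $\eta$ comes after its $\deg\eta$ proper ancestors. The pairs $(a(\eta),\deg\eta)$ thus form a list $(a_j,d_j)$ of length $|\Theta|$ with
$$a_1\ge a_2\ge\dots\ge0,\qquad d_j\le j-1,\qquad p(z)=\sum_j\binom{z-d_j+a_j}{a_j}. \tag{4.1}$$

Take the first $j$ with $d_j<j-1$, if there is one. Replace $(a_j,d_j)$ by $(a_j,d_j+1)$. If $a_j>0$, also insert $(a_j-1,d_j)$ after the last pair with first entry $a_j$. By Pascal's rule (4.1) still holds, and the list is no shorter.

Repeat this step. The pairs with the largest first entry keep their positions, and no new such pair is created, so after finitely many steps they all satisfy $d_j=j-1$. The same then applies to the next value of the first entry, and so on. The process ends with an expression (1.1) of length $r\ge|\Theta|$. ∎

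## 5. Open cover and representability of Quot functors

**Definition 5.1.** Let $\mathbb{QS}^\ell$ be the finite set of saturated quasi-stable modules $U$ with $\operatorname{reg}U\le\ell$ such that $F_\Bbbk/U$ has Hilbert polynomial $p$. For such a module, put
$$\mathcal Q_U(A)=\{M\subseteq F_A\text{ saturated}: M\text{ is }U\text{-marked in all large degrees}\}\subseteq\mathcal Quot(A).$$

Fix $s\ge\ell\ge1$. By Corollary 3.2, each $U\in\mathbb{QS}^\ell$ has $d(U)\le\ell$, so $U_s$ contains exactly $q(s)$ terms. Hence the truncations $U_{\ge s}$ are precisely the modules that index the cover in [ABRS, Definition 8.4].

Let $\mathrm{Gr}$ be the Grassmannian of $A$-submodules $V\subseteq(F_A)_s$ with locally free quotient of rank $p(s)$. We use three of its subschemes.

- $\mathrm{Gr}_U$ is the open set where $\mathcal N(U)_s$ is a basis of the quotient, that is, where the corresponding Plücker coordinate $\Delta_U$ is invertible. Its points are the spans of marked sets over $U_{\ge s}$.
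- $L$ is defined by the ideal $\mathfrak L=(g\Delta_U: g\in\mathrm{PGL},\ U\in\mathbb{QS}^\ell)$. Its complement is the union of the open sets $g\,\mathrm{Gr}_U$.
- $D$ is defined by the minors of order $q(s+1)+1$ of the multiplication map $S_1\otimes V\to(F_A)_{s+1}$. It is closed and $\mathrm{PGL}$-invariant.

**Theorem 5.2.** *Let $s\ge\ell\ge1$.*

*(i) For $U\in\mathbb{QS}^\ell$, the functor $\mathcal Q_U$ is an open subfunctor of $\mathcal Quot$. The map $M\mapsto M_{\ge s}$ identifies it with the affine scheme $\mathbf{Mf}(U_{\ge s})$.*

*(ii) The functors $g\mathcal Q_U$, for $g\in\mathrm{PGL}$ and $U\in\mathbb{QS}^\ell$, lie in $\mathcal Quot^{[\ell]}$ and cover it. In particular, $\mathcal Quot^{[\ell]}$ is open in $\mathcal Quot$.*

*(iii) The map $M\mapsto M_s$ identifies $\mathcal Quot^{[\ell]}$ with the closed subscheme $D\setminus L$ of $\mathrm{Gr}\setminus L$. The preimage of $g\,\mathrm{Gr}_U$ is $g\mathcal Q_U$, and so depends on neither $\ell$ nor $s$.*

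*(iv) If $\ell\ge r$, then $\mathcal Quot^{[\ell]}=\mathcal Quot$, and this functor is represented by a closed subscheme of $\mathrm{Gr}$.*

*Proof.* (i) Let $M\in\mathcal Q_U(A)$ and let $A\to B$ be a morphism. By Corollary 3.3, $M$ is $U$-marked in all degrees $\ge\ell$, and hence so is $BM$. Thus $M_B\in\mathcal Q_U(B)$. Applying Corollary 3.3 to $M_B\supseteq BM$, we get
$$(M_B)_t=BM_t\qquad\text{for all }t\ge\ell. \tag{5.1}$$
By Corollary 2.2(i) and (5.1), truncation is a natural map $\mathcal Q_U\to\mathbf{Mf}(U_{\ge s})$. Saturation is its inverse. Indeed, if $M'$ is generated by a marked basis over $U_{\ge s}$, then $M'^{\rm sat}\in\mathcal Q_U(A)$, and Corollary 3.3 gives $(M'^{\rm sat})_{\ge s}=M'$.

For openness, let $M\in\mathcal Quot(A)$. Let $\Omega_t\subseteq\operatorname{Spec}A$ be the open set where $\mathcal N(U)_t$ spans $(F_A/M)_t$. By Corollary 2.2(i) these sets increase for $t\ge\ell$, so they are eventually equal to one open set $\Omega$. Given $A\to B$, for $t\gg0$ the module
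$$(F_B/M_B)_t=B\otimes_A(F_A/M)_t$$
is locally free of rank $|\mathcal N(U)_t|$. So $\mathcal N(U)_t$ is a basis of it as soon as it spans. Hence $M_B\in\mathcal Q_U(B)$ if and only if $\operatorname{Spec}B$ maps into $\Omega$.

(ii) By (i), it suffices to consider points over a field $K$. A module in $\mathcal Q_U(K)$ satisfies $(I_\ell)$ by Corollary 3.3 and Lemma 3.1. By Lemma 1.1(ii), its regularity is at most $\ell$, and so is that of its translates.

Conversely, let $M\in\mathcal Quot^{[\ell]}(K)$. Choose successively a basis $y_0,\dots,y_n$ of $S_1$ such that $y_i$ lies in no associated prime of $F_K/(M+(y_0,\dots,y_{i-1})F_K)$ other than $(x_0,\dots,x_n)$. This is possible because $\Bbbk$ is infinite and each step excludes finitely many proper $\Bbbk$-subspaces of $S_1$. After acting by $\mathrm{PGL}$, we may assume $y_i=x_i$. The kernel of $x_i$ on $Q^i$ then has finite length, so $M$ satisfies $(I_\ell)$ by Lemma 1.1(ii).

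Order the terms by the degree reverse lexicographic order with $x_0<\dots<x_n$, breaking ties by the index of $e_k$. Among terms of equal degree, a term of smaller class is smaller. Let $U$ be the initial module of $M$, so that $M$ is $U$-marked in every degree.

Let $x_i\eta\in U$ with $i\le\operatorname{cls}\eta$, and assume that $\deg\eta\ge\ell$ or $i=0$. We claim that $\eta\in U$. Choose a homogeneous $f\in M$ with initial term $x_i\eta$. All its terms have class at most $i$. Hence
$$f\equiv x_ih \pmod{(x_0,\dots,x_{i-1})F_K}$$
for some $h$ with initial term $\eta$. By $(I_\ell)$ or Lemma 1.1(i), $h$ is zero in $Q^i$. So $h$ differs from an element of $M$ by terms of the same degree and of class less than $i$. These terms are smaller than $\eta$, which proves the claim.

The claim shows that $U$ is quasi-stable with $d(U)\le\ell$, and that $U$ is saturated. Thus $U\in\mathbb{QS}^\ell$ and $M\in\mathcal Q_U(K)$.

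(iii) By (i) and Corollary 2.2(ii), the maps
$$M\mapsto M_s,\qquad V\mapsto\langle V\rangle^{\rm sat}$$
are inverse isomorphisms between $g\mathcal Q_U$ and $D\cap g\,\mathrm{Gr}_U$. Neither formula involves $g$ or $U$, and both commute with localization of $A$.

Locally on $\operatorname{Spec}A$, every $M\in\mathcal Quot^{[\ell]}(A)$ lies in some $g\mathcal Q_U$ by (ii), and every $V\in(D\setminus L)(A)$ lies in some $D\cap g\,\mathrm{Gr}_U$. Membership in either functor can be checked locally, and so can equalities of submodules such as (5.1). The two formulas therefore give inverse isomorphisms between $\mathcal Quot^{[\ell]}$ and $D\setminus L$.

(iv) By (ii), applied with a large regularity bound, every $M\in\mathcal Quot(K)$ lies in some $g\mathcal Q_U$. Since $\ell\ge r$, Proposition 4.1 and Corollary 3.2 give $U\in\mathbb{QS}^\ell$. Hence $\operatorname{reg}M\le\ell$ by (ii), and $\mathcal Quot=\mathcal Quot^{[\ell]}$ is represented by $D\setminus L$.

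Finally, let $A$ be a discrete valuation ring with fraction field $K$, and let $M\in\mathcal Quot(K)$. The module $M\cap F_A$ is saturated. The graded pieces of its quotient are torsion-free, hence free. So it is a point of $\mathcal Quot(A)$ extending $M$. By the valuative criterion $D\setminus L$ is proper, and hence closed in $\mathrm{Gr}$. ∎

## 6. Global equations

Let $U\in\mathbb{QS}^\ell$, and let $\mathcal R_U\subset\Bbbk[C]$ be the equations of $\mathbf{Mf}(U_{\ge s})$ from Section 2. On $\mathrm{Gr}_U$, each variable in $C$ equals $\pm\Delta_J/\Delta_U$, where $J$ is obtained from $\mathcal N(U)_s$ by exchanging one term. Make this substitution in $\mathcal R_U$, multiply by $\Delta_U^{q(s+1)+1}$, and call the resulting set $\mathfrak h_U$.

Let $\mathfrak H$ be the ideal generated by the Plücker relations and all the translates $g\mathfrak h_U$. This is the construction of [ABRS, Section 10], except that we prescribe the degree of homogenization.

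**Theorem 6.1.** *The elements of $\mathfrak h_U$ are forms of degree $q(s+1)+1$. The ideal $\mathfrak H$ defines $\mathcal Quot^{[\ell]}$ as a closed subscheme of $\mathrm{Gr}\setminus L$. If $\ell\ge r$, then $\mathfrak H:\mathfrak L^\infty$ defines $\mathcal Quot$ as a closed subscheme of $\mathrm{Gr}$.*

*Proof.* Write the matrix of Corollary 2.2(ii) in the basis of terms. By the proof of Proposition 2.1(i), the rows $f_\tau$ and the columns of the terms of $U_{s+1}$ form a unitriangular block. Bordering this block with the row $x_if_b$ and a column $\eta\in\mathcal N(U)_{s+1}$ gives a minor equal, up to sign, to the coefficient of $\eta$ in $\rho(x_if_b)$. So the elements of $\mathfrak h_U$ are, up to sign, minors of order $q(s+1)+1$ of the matrix with rows $x_i\Delta_Uf_b$.

The entries of $\Delta_Uf_b$ are linear in the Plücker coordinates. This vector lies in the tautological subbundle over the dense open set $\mathrm{Gr}_U$, hence over all of the integral scheme $\mathrm{Gr}$. Thus $\mathfrak h_U$ vanishes on $D$, and so do its translates. Conversely, $g\mathfrak h_U$ defines $D$ on $g\,\mathrm{Gr}_U$.

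Therefore $\mathfrak H$ defines $D\setminus L$ in $\mathrm{Gr}\setminus L$, and $\mathfrak H:\mathfrak L^\infty$ defines its scheme-theoretic closure. Now apply Theorem 5.2(iii) and (iv). ∎

## 7. An example: $\mathrm{Quot}^3_{2z+2}$ on $\mathbb P^1$

For $\ell=s=r$, the proof of [ABRS, Corollary 10.2] asserts that $L$ is empty, and [ABRS, Theorem 10.3] asserts that no saturation is needed. The following example contradicts both assertions.

Take $n=1$, $m=3$ and $p(z)=2z+2$, so that $r=3$ and $q(3)=4$. Put $\ell=s=3$. A module $U\in\mathbb{QS}^3$ has rank one and contains four terms of degree $3$, so $U=Se_k$ for some $k$. The generic marked set is
$$f_j=x_0^{3-j}x_1^je_k-h_j,\qquad 0\le j\le3,$$
where the $h_j$ are generic elements of degree $3$ in the other two components. For $j\le2$,
$$\rho(x_1f_j)=x_1f_j-x_0f_{j+1}=x_0h_{j+1}-x_1h_j .$$

Hence $\mathcal R_U$ consists of linear forms in $C$. In whatever degree they are homogenized, they lie in the ideal generated by the $\Delta_J$ for which $J$ differs from $\mathcal N(U)_3$ in at most one term. Each such $J$ contains all four terms of degree $3$ of some component. Now let
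$$V=\langle x_1^3e_1,\ x_0x_1^2e_1,\ x_1^3e_2,\ x_1^3e_3\rangle^\Bbbk .$$
Every translate $gV$ contains a non-zero element of each component, so $\Delta_J(gV)=0$ for all these $J$. Thus $V$ lies in $L$ and satisfies all the translated equations. However, $F_\Bbbk/\langle V\rangle$ has constant Hilbert polynomial $8$, so $V$ is not a point of the Quot scheme.

## 8. Conclusions

Once the open subfunctors are defined in large degrees, their identification with marked schemes and their embedding in a Grassmannian follow from the criterion for marked bases and Lemma 3.1. The only numerical input is the count of cones in Proposition 4.1.

We have not treated the syzygies of marked bases or the deterministic changes of coordinates of [ABRS, Sections 5 and 6]. They are of independent interest, but the cover, the representability and the equations do not require them.
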